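\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm,a4wide}
\newcommand{\R}{\mathbb R}
\newcommand{\N}{\mathbb N}
\newcommand{\B}{\mathbb B}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\Q}{\mathbb Q}
\newcommand{\hE}{\widehat{\mathbb E}}
\newcommand{\hP}{\widehat{\mathbb P}}
\newcommand{\tE}{\widetilde{\mathbb E}}
\newcommand{\tQ}{\widetilde{\mathbb Q}}
\newcommand{\Var}{\operatorname{Var}}
\newcommand{\Cov}{\operatorname{Cov}}
\newcommand{\hVar}{\widehat{\operatorname{Var}}}
\newcommand{\hCov}{\widehat{\operatorname{Cov}}}
\newcommand{\diag}{\operatorname{diag}}
\newcommand{\ind}{\mathbf 1}
\newcommand{\cA}{\mathcal A}
\newcommand{\cF}{\mathcal F}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\sZ}{\mathsf Z}
\newcommand{\sU}{\mathsf U}
\newcommand{\fm}{\mathfrak m}
\newcommand{\eps}{\varepsilon}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
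\newtheorem{lemma}{Lemma}
\theoremstyle{definition}
\newtheorem{remark}{Remark}

\begin{document}\sloppy
\title[Strong approximation of infinite urn schemes]{From infinite urn schemes to Gaussian processes at the optimal logarithmic rate}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We study the occupancy and odd-occupancy processes of an infinite urn scheme, together with the randomizations and decompositions for which Durieu and Wang proved functional central limit theorems. We show that each process and its components can be coupled with Gaussian processes so that the error after $n$ balls is almost surely $O(\log n)$. No assumption is made on the frequencies of the boxes. The result also holds for deterministic signs and for the numbers of boxes containing a given number of balls. For regularly varying frequencies, the order $\log n$ cannot be improved. For Zipf frequencies, the randomized odd-occupancy process is a walk with steps $\pm1$ that stays within $O(\log n)$ of a fractional Brownian motion with Hurst index $H\in(0,1/2)$.
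\end{abstract}
\maketitle

\section{Introduction}

In an infinite urn scheme, balls are placed independently in boxes labelled by $\N=\{1,2,\dots\}$, box $k$ being chosen with probability $p_k$. We refer to \cite{GHP} for a survey. Let $Y_{n,k}$ be the content of box $k$ after $n$ balls. The \emph{occupancy process} and the \emph{odd-occupancy process} are
\[
Z^*(n):=\sum_{k\ge1}\ind_{\{Y_{n,k}\ne0\}}\quad\text{and}\quad U^*(n):=\sum_{k\ge1}\ind_{\{Y_{n,k}\text{ is odd}\}}.
\]

We first recall what is known. Karlin \cite{Kar} proved central limit theorems for both statistics under the condition
\begin{equation}\label{RV}
\nu(t):=\#\{k:p_k\ge1/t\}\ \text{ is regularly varying with index }\alpha\in(0,1).
\end{equation}
Under the same condition, Durieu and Wang \cite{DW} obtained functional limit theorems. They attached a random sign to each box and split the resulting processes into two components. The components converge jointly to a decomposition of a time-changed Brownian motion in the case of $Z^*$, and of a fractional Brownian motion in the case of $U^*$.

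Functional limit theorems have since been proved for small counts and for $\alpha=1$ \cite{CK}, for Weibull-like frequencies \cite{IKK}, for weighted occupancy processes \cite{GW}, and for the Ewens--Pitman model \cite{Wang,GW2}. Each of them assumes some regularity of the frequencies, and identifies the process up to an error that is negligible compared with its standard deviation. Distributional approximations for general frequencies are available at a single time \cite{Bar,BG}. Laws of the iterated logarithm are proved in \cite{BIK,IK}.

In this paper we ask how close the whole path can be to a Gaussian path. For sums of i.i.d.\ variables with exponential moments, the answer is the $O(\log n)$ bound of Koml\'os, Major and Tusn\'ady \cite{KMT}. We are not aware of a strong approximation with a rate for the processes above. Our results are as follows.
\begin{itemize}
\item For \emph{every} sequence of frequencies, the decompositions of \cite{DW} are almost surely within $O(\log n)$ of decompositions of explicit Gaussian processes (Theorem~\ref{thm:rand}). For Zipf frequencies, these can be taken to be the self-similar limits themselves (Theorem~\ref{thm:zipf}).
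\item The same rate holds, with an exponential tail bound, for a class of non-randomized statistics that contains $Z^*$, $U^*$ and the small counts (Theorem~\ref{thm:gen}).
\item Under \eqref{RV}, no coupling achieves $o(\log n)$ (Theorem~\ref{thm:opt}).
\end{itemize}

The proof borrows from several sources. The dyadic construction, with an error of order one at each scale, goes back to \cite{KMT}. We replace its quantile couplings by a coupling derived from a Stein identity along a Gaussian interpolation, a method developed in \cite{LNP,Bon}. Setting aside the most frequent boxes in order to de-Poissonize is in the spirit of \cite{BG}, and the lower bound is an argument of Erd\H os--R\'enyi type \cite{ER}. Two further points are needed here. Each dyadic step is a problem of unbounded dimension, which must be solved with a dimension-free error. Moreover, the usual de-Poissonization by a random time change has polynomial cost, so the constraint on the number of balls has to be built into every step.

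Section~\ref{sec:main} gives the definitions and the main results. Section~\ref{sec:poi} develops an expansion of the Poissonized model, and Section~\ref{sec:dep} uses it to construct the coupling for the original model. The lower bound is proved in Section~\ref{sec:opt}.

\section{The randomized urn scheme and main results}\label{sec:main}

\subsection{The model and its Gaussian counterparts}
Let $p_1\ge p_2\ge\dots>0$ sum to one. Let $(Y_i)_{i\ge1}$ be i.i.d.\ with this law, and $Y_{n,k}:=\#\{i\le n:Y_i=k\}$. For $\eps\in\{-1,1\}^\N$, set as in \cite{DW}
\[
Z^\eps(n):=\sum_k\eps_k\ind_{\{Y_{n,k}\ne0\}},\qquad U^\eps(n):=\sum_k\eps_k\ind_{\{Y_{n,k}\text{ is odd}\}},
\]
\[
Z_2^\eps(n):=\sum_k\eps_k\big(1-(1-p_k)^n\big),\qquad U_2^\eps(n):=\frac12\sum_k\eps_k\big(1-(1-2p_k)^n\big),
\]
and $Z_1^\eps:=Z^\eps-Z_2^\eps$, $U_1^\eps:=U^\eps-U_2^\eps$. We call $\eps$ a Rademacher sequence when the signs are i.i.d., symmetric and independent of $(Y_i)$.

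Put $V(t):=\sum_k(1-e^{-p_kt})$. Let $(\sZ_1,\sZ_2)$ and $(\sU_1,\sU_2)$ be two pairs of independent centered Gaussian processes with
\begin{equation}\label{cov}
\begin{aligned}
\Cov(\sZ_1(s),\sZ_1(t))&=V(s+t)-V(\max(s,t)),\\
\Cov(\sZ_2(s),\sZ_2(t))&=V(s)+V(t)-V(s+t),\\
\Cov(\sU_1(s),\sU_1(t))&=\tfrac14\big(V(2s+2t)-V(2|t-s|)\big),\\
\Cov(\sU_2(s),\sU_2(t))&=\tfrac14\big(V(2s)+V(2t)-V(2s+2t)\big).
\end{aligned}
\end{equation}
Then $\sZ:=\sZ_1+\sZ_2$ is a Brownian motion run with the clock $V$. The process $\sU:=\sU_1+\sU_2$ has stationary increments and variance $V(2t)/2$.

We also consider more general statistics. Write $\N_0=\N\cup\{0\}$. Let $\cH$ be a finite family of eventually periodic functions $f:\N_0\to\R^D$ with $f(0)=0$. Choose any $f_k\in\cH$, $k\ge1$, and set
\[
X(n):=\sum_kf_k(Y_{n,k}).
\]
This covers $Z^\eps$ and $U^\eps$ for fixed $\eps$, the numbers of boxes with exactly $j$ or at least $j$ balls, and any finite vector of such statistics.

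Let $N_k$ be independent Poisson processes with rates $p_k$, and
\[
N:=\sum_kN_k,\qquad \tilde X(t):=\sum_kf_k(N_k(t)),\qquad \fm(t):=\E\tilde X(t).
\]
The counterpart of $X$ is the centered Gaussian process $G$ with the same covariance as $\tilde X(t)-\fm'(t)N(t)$. Since $\Cov(\tilde X(t),N(s))=\min(s,t)\fm'(t)$, this means
\begin{equation}\label{covG}
\Cov(G(s),G(t))=\Cov(\tilde X(s),\tilde X(t))-\min(s,t)\,\fm'(s)\fm'(t)^\top.
\end{equation}
For example, for $X=Z^*$ and $s\le t$, the covariance is $V(s+t)-V(t)-sV'(s)V'(t)$.

\subsection{Main results}

\begin{theorem}\label{thm:rand}
There is an absolute constant $C$ such that, for all frequencies $(p_k)$ and a Rademacher sequence $\eps$, the model can be coupled with $(\sZ_1,\sZ_2)$ so that
\[
\limsup_{n\to\infty}\frac{\big|(Z_1^\eps,Z_2^\eps,Z^\eps)(n)-(\sZ_1,\sZ_2,\sZ)(n)\big|}{\log n}\le C\quad\text{almost surely.}
\]
The same holds for $(U_1^\eps,U_2^\eps,U^\eps)$ and $(\sU_1,\sU_2,\sU)$.
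\end{theorem}

\begin{theorem}\label{thm:zipf}
Assume that $p_k=(a/k)^{1/\alpha}(1+O(k^{-1/2}))$ for some $a>0$ and $\alpha\in(0,1)$. Then Theorem~\ref{thm:rand} remains true, with $C$ depending on $(p_k)$, when $V(t)$ is replaced by $a\Gamma(1-\alpha)t^\alpha$ in \eqref{cov}. In particular, there is a standard fractional Brownian motion $\B^{\alpha/2}$ such that
\[
U^\eps(n)=\big(2^{\alpha-1}a\Gamma(1-\alpha)\big)^{1/2}\,\B^{\alpha/2}(n)+O(\log n)\quad\text{almost surely.}
\]
\end{theorem}

Both results are deduced from the following one, which involves no random signs.

\begin{theorem}\label{thm:gen}
There are $c,C>0$, depending only on $\cH$, with the following property. For all $(p_k)$ and all $(f_k)$, the sequence $(Y_i)_{i\ge1}$ can be coupled with $G$ so that
\[
\E\exp\Big(c\max_{1\le t\le n}|X(t)-\E X(t)-G(t)|\Big)\le C_*n^C\quad\text{for all }n\ge1.
\]
Here $t$ runs over the integers, and $C_*$ depends only on $\cH$ and $(p_k)$. Consequently, $\limsup_n|X(n)-\E X(n)-G(n)|/\log n\le(C+2)/c$ almost surely.
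\end{theorem}

\begin{theorem}\label{thm:opt}
Assume \eqref{RV}. Let $\mathcal X$ be one of $Z^\eps,Z_1^\eps,U^\eps,U_1^\eps$ for a Rademacher sequence, and $\mathcal G$ its counterpart in Theorem~\ref{thm:rand} (or Theorem~\ref{thm:zipf}, when it applies). Alternatively, let $\mathcal X$ be $Z_1^\eps$ or $U_1^\eps$ for a fixed $\eps$, and $\mathcal G$ its counterpart in Theorem~\ref{thm:gen}. There is $c>0$ such that, under every coupling,
\[
\limsup_{n\to\infty}|\mathcal X(n)-\mathcal G(n)|/\log n\ge c\quad\text{almost surely.}
\]
\end{theorem}

\begin{remark}
Under \eqref{RV}, the fluctuations have order $\nu(n)^{1/2}=n^{\alpha/2+o(1)}$. The limit theorems of \cite{DW} thus reduce to the convergence of the rescaled Gaussian processes, and the error $o(\nu(n)^{1/2})$ implicit in them becomes $O(\log n)$. The processes in Theorem~\ref{thm:zipf} are $\sqrt a$ times the limits found in \cite{DW}. In that setting, functional and Chung-type laws of the iterated logarithm pass from $\B^{\alpha/2}$ to $U^\eps$. A different strong approximation of fractional Brownian motion, by moving averages of simple random walks, is given in \cite{Sza}.
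\end{remark}

\begin{remark}
We do not claim that $C_*$ is uniform in $(p_k)$. The proof gives $\log C_*\le C(1+K_0)$, where $K_0$ is such that $\sum_{k>K_0}p_k\le\delta$, and $\delta>0$ depends only on $\cH$. Also, the theorems say little for very light tails: if $V(n)=O(\log^2n)$, the error bound is no smaller than the standard deviation.
\end{remark}

\section{Poissonization}\label{sec:poi}

The core of the paper is the following finite version of Theorem~\ref{thm:gen}.

\begin{proposition}\label{prop:finite}
There are $\delta,c,C>0$, depending only on $\cH$, such that the following holds. Suppose that $f_k$ is replaced by $0$ outside a finite set $\cK$ with $\sum_{k\in\cK}p_k\le\delta$. Then for every $L\in\N$ there is a coupling with
\begin{equation}\label{finite}
\E\exp\big(c|X(t)-\fm(t)-G(t)|\big)\le(2t)^C,\qquad t=1,\dots,2^L.
\end{equation}
\end{proposition}

We work in this setting until Section~\ref{sec:X}. The constants $c,C$, and those implicit in $O(\cdot)$, depend only on $\cH$ and may change from line to line. The value of $\delta\le1/3$ is fixed in Lemma~\ref{lem:proj}. Let $\P$ be the law of the Poisson processes, and
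\[
\Q:=\P\big(\,\cdot\mid N(t)=t,\ t=1,\dots,2^L\big).
\]
Under $\Q$, the labels of the successive points are i.i.d.\ with law $(p_k)$. So $\tilde X$ under $\Q$ is a version of $X$ at integer times. In this section, expectations are under $\P$ unless stated otherwise.

\subsection{Dyadic exploration}
Choose a common preperiod and a common period for the functions in $\cH$, and reduce $N_k(t)$ accordingly to a \emph{state} $S_k(t)$ in a finite set of integers. Then $f_k(N_k(t))=f_k(S_k(t))$. The process $S_k$ is a Markov chain with generator $p_k(\Pi-I)$, where $\Pi$ is the matrix of the successor map.

We reveal the states at levels $\ell=L,L-1,\dots,0$. At level $\ell$, put $h=2^\ell$ and $x_k=hp_k$, and call \emph{cells} the intervals $(ih,(i+1)h]\subset(0,2^L]$. Let $\cA_\ell:=\{k\in\cK:x_k\le1\}$, and $\cA_{L+1}:=\emptyset$. When level $\ell$ begins, the states of the boxes in $\cA_{\ell+1}$ are known at the multiples of $2h$. We then perform two sweeps, each from left to right.
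\begin{itemize}
\item[(R)] For each cell $J=(t_-,t_+]$ of level $\ell+1$, reveal $S_k(t_0)$ for $k\in\cA_{\ell+1}$, where $t_0$ is the midpoint of $J$.
\item[(F)] For each cell $J=(t_-,t_+]$ of level $\ell$, reveal $S_k(t_0)$ for $k\in\cA_\ell\setminus\cA_{\ell+1}$, where $t_0=t_+$.
\end{itemize}
After level $0$, all states of boxes in $\cK$ are known at all integer times.

The operation on each $J$ is divided into a bounded number of \emph{steps}. Partition $(0,1]$ into bins of equal length $\delta_1$, chosen in Lemma~\ref{lem:exp}. A step $\tau$ specifies a bin, a function $f\in\cH$, a state $s$, a value of the state at $t_-$, and in case (R) a value at $t_+$. Let $\cK_\tau$ be the set of boxes of the operation with $x_k$ in the bin and $f_k=f$. For $k\in\cK_\tau$, let $E_k$ be the event that the endpoint states are as specified and $S_k(t_0)\ge s$. The step reveals
\[
\xi_k:=\ind_{E_k}\ind_{\{S_k(t_0)=s\}},\qquad k\in\cK_\tau.
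\]
Put $\xi_k=0$ for the other boxes. We take $s$ in increasing order, so that $E_k$ is known before the step, and we discard steps that reveal nothing. Write $\ell_\tau$ and $J_\tau$ for the level and interval of $\tau$, and $\cF_\tau$ for the information available just before $\tau$. A hat denotes conditioning on $\cF_\tau$ under $\P$. We omit $\tau$ from the notation when a single step is considered.

The interval $J$ consists of one or two cells of level $\ell$. Let $m_k$ be the vector of the increments of $N_k$ over these cells, and $|m_k|$ their sum. Given $\cF_\tau$, the following facts are immediate from the construction.
\begin{itemize}
\item The boxes are independent, and the points in $J$ are independent of those outside $J$.
\item Given also the counts in the cells of level $\ell$, the points are i.i.d.\ uniform in their cells.
\item For $k\in\cA_\ell$, the vector $m_k$ has i.i.d.\ Poisson$(x_k)$ coordinates conditioned on $m_k\in\mathcal S$, where $\mathcal S$ belongs to a finite collection of sets determined by $\cH$. The counts in the other cells have a law of the same form. The variable $\xi_k$ is a function of $m_k$.
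\end{itemize}
Set
\[
\pi_k:=\hE\xi_k,\quad\eta_k:=\xi_k-\pi_k,\quad\sigma_k^2:=\pi_k(1-\pi_k),\quad y_k:=\hP(m_k\ne0).
\]
For each nonempty $\mathcal S$, the conditioned Poisson law has exponential moments bounded uniformly in $x_k\in(0,1]$. Hence, for $k\in\cA_\ell$,
\begin{equation}\label{mom}
\hE(4^{|m_k|}\mid\xi_k)\le C,\qquad\hE(4^{|m_k|};m_k\ne0)\le Cy_k,\qquad\sigma_k^2\le y_k.
\end{equation}

\subsection{Orthogonal expansions}
Map the bin of $\tau$ affinely onto $(0,1]$, and let $z_k$ be the image of $x_k$. Let $d$ be the number of atoms of $\varrho:=\sum_{k\in\cK_\tau}\E(\sigma_k^2)\delta_{z_k}$. Let $P_1,\dots,P_d$ be the monic orthogonal polynomials of $\varrho$, with $\deg P_i=i-1$. Their zeros are simple and lie in $[0,1]$, so $|P_i|\le1$ on $[0,1]$. The numbers $\lambda_i:=\int P_i^2d\varrho$ are non-increasing, because $P_{i+1}$ has minimal norm among monic polynomials of its degree, which include $zP_i$.

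Set $v_k:=(P_i(z_k))_{i\le d}$ for $k\in\cK_\tau$, and $v_k=0$ otherwise. Define
\[
W_\tau:=\sum_kv_k\eta_k,\qquad\text{so that}\quad\Cov(W_\tau)=\diag(\lambda_1,\dots,\lambda_d).
\]
Let $N_\tau$ be the vector of the increments of $N$ over the cells of $J_\tau$, and $\mu_\tau:=\hE N_\tau-h\ind$, where $\ind$ is the vector of ones. We say that a matrix has \emph{size at most $\vartheta$} if its $i$-th column has norm at most $2^{-i}\vartheta$ for every $i$.

\begin{lemma}\label{lem:exp}
For integers $1\le t\le2^L$, there are deterministic matrices such that
\[
\tilde X(t)-\fm(t)=\sum_\tau\phi_\tau(t)W_\tau,\qquad\mu_\tau=\sum_{\tau'<\tau}\psi_{\tau\tau'}W_{\tau'}.
\]
The size of $\phi_\tau(t)$ is at most $\vartheta_\tau(t)$, where $\sum_{\tau:\ell_\tau=\ell}\vartheta_\tau(t)\le C\min(1,t2^{-\ell})$. The size of $\psi_{\tau\tau'}$ is at most $C2^{\ell_\tau-\ell_{\tau'}}\ind_{\{J_\tau\cap J_{\tau'}\ne\emptyset\}}$.
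\end{lemma}

\begin{proof}
We decompose along the filtration. Let $\zeta$ be $f_k(S_k(t))$, or the increment of $N_k$ over a cell of the same or a finer level. By the Markov property, the martingale difference of $\zeta$ at a given step is $\varphi(x_k)\eta_k$, where
\[
\varphi(x_k)=\E(\zeta\mid E_k,\xi_k=1)-\E(\zeta\mid E_k,\xi_k=0).
\]

Suppose first that $t\in J$, or that the cell is contained in $J$. Each of the two terms is of the form
\begin{equation}\label{ratio}
\sum_{m\in\mathcal S}g(m)\frac{x^{|m|}}{m!}\Big/\sum_{m\in\mathcal S}\frac{x^{|m|}}{m!},
\end{equation}
where $g(m)=\E(\zeta\mid S_k(t_-),m_k=m)$ does not depend on $x=x_k$. After division by its lowest power of $x$, the denominator is an entire function that is positive on $[0,1]$. There are finitely many sets $\mathcal S$. So, if $|g(m)|\le b(1+|m|)$, then \eqref{ratio} is analytic and bounded by $Cb$ in a fixed complex neighborhood of $[0,1]$. For $f_k(S_k(t))$ we may take $b=C\min(1,t/h)$; indeed, if $t<h$ then $t_-=0$, and $f_k(0)=0$. For the increment over a cell of length $h'$ we may take $b=h'/h$.

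In the remaining cases $\varphi=0$, except for a step of type (F) with $t>t_+$. Then $\ell<L$, so $x\in(1/2,1]$. Formula \eqref{ratio} applies with $g(m)$ equal to the value of $e^{xT(\Pi-I)}f$ at the state reached at $t_+$, where $T=(t-t_+)/h$. The eigenvalue $1$ of $\Pi$ is simple, and the others have real part less than $1$. Therefore $g(m)$ is a constant plus $O(e^{-cT})$, uniformly for complex $x$ near $[1/2,1]$. The constant cancels in $\varphi$, which is thus bounded by $Cb$ with $b=e^{-cT}$.

Take $\delta_1$ so small that discs of radius $2\delta_1$ centered in the relevant bins lie in these neighborhoods. As a function of $z$, by Cauchy's estimates, $\varphi$ satisfies $|\varphi^{(i-1)}|/(i-1)!\le Cb2^{-i}$ on $[0,1]$. Write $\varphi=\sum_i\varphi_iP_i$ on the support of $\varrho$. Let $\mathcal L$ be the Lagrange interpolant of $\varphi$ at the zeros of $P_i$, with $\mathcal L=0$ if $i=1$. It is orthogonal to $P_i$, and the interpolation error formula gives $|\varphi-\mathcal L|\le Cb2^{-i}|P_i|$. Hence
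\[
|\varphi_i|\lambda_i=\Big|\int(\varphi-\mathcal L)P_i\,d\varrho\Big|\le Cb2^{-i}\lambda_i.
\]
Since $\sum_k\varphi(x_k)\eta_k=\sum_i\varphi_iW_{\tau,i}$, summing over the steps proves the lemma.
\end{proof}

We next remove from $W_\tau$ its projection on the number of balls. Let
\[
M:=\sum_{k\in\cA_\ell}m_k,\qquad u:=h\sum_{k\in\cA_\ell}p_k\le\delta h,\qquad r:=h-u.
\]
The coordinates of $N_\tau-M$ are i.i.d.\ Poisson$(r)$, independent of $\cF_\tau$ and of the boxes in $\cA_\ell$. Define
\[
B:=\Cov(W,M)\big(rI+\E\hVar M\big)^{-1},\qquad\overline W:=W-B(N_\tau-\hE N_\tau),\qquad\Gamma:=\Cov(\overline W).
\]
By this choice, $\overline W$ is uncorrelated with $N_\tau$. Put
\[
A:=W-B(M-\hE M)=\sum_{k\in\cA_\ell}a_k,\qquad a_k:=v_k\eta_k-B(m_k-\hE m_k).
\]
Then
\begin{equation}\label{B}
\E\hCov(A,M)=rB,\qquad\E\hCov(A,W)=\Gamma,\qquad|B_{ie}|\le3\delta,\qquad\Gamma\ge\tfrac12\diag(\lambda_i).
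\end{equation}
The two identities follow from the definition of $B$. The bound on $B$ follows from $|\Cov(W_i,M_e)|\le\E M_e=u$. For the last inequality, take $\theta\in\R^d$ and $b=B^\top\theta$. Since $\E\hVar M\le uI\le rI$,
\[
\Var(\theta\cdot W)\le2\Var(\theta\cdot A)+2r|b|^2=2\theta^\top\Gamma\theta.
\]

\begin{lemma}\label{lem:proj}
The vectors $\overline W_\tau$ are uncorrelated with each other. If $\delta$ is small enough, then
\[
\tilde X(t)-\fm(t)-\fm'(t)(N(t)-t)=\sum_\tau\bar\phi_\tau(t)\overline W_\tau,
\]
where $\bar\phi_\tau(t)$ is deterministic of size at most $\bar\vartheta_\tau(t)$, and
\[
\sum_{\tau:\ell_\tau=\ell}\bar\vartheta_\tau(t)\le C\varsigma_\ell,\qquad\varsigma_\ell:=\min\big(1,(t2^{-\ell})^{1/2}\big).
\]
\end{lemma}

\begin{proof}
Let $\mathcal C$ be the linear span of the variables $N(i)-N(i-1)-1$, $i\le2^L$. We have $\hE\overline W_\tau=0$, and given $\cF_\tau$ the vector $\overline W_\tau$ is a function of the counts in the cells of $J_\tau$. It is therefore uncorrelated with the unit increments of $N$ outside $J_\tau$. Its covariance with a unit increment inside a cell is $1/h$ times its covariance with the increment over that cell, which is zero. Thus $\overline W_\tau\perp\mathcal C$. Moreover,
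\begin{equation}\label{rec}
W_\tau=\overline W_\tau-B_\tau\mu_\tau+B_\tau(N_\tau-h\ind).
\end{equation}
For $\tau'<\tau$, this shows that $\overline W_{\tau'}$ is $\cF_\tau$-measurable up to elements of $\mathcal C$. So it is uncorrelated with $\overline W_\tau$.

Substitute \eqref{rec} and the expansion of $\mu_\tau$ repeatedly into the expansion of $\tilde X(t)$. The process terminates, since there are finitely many steps. It gives $\sum_\tau\bar\phi_\tau(t)\overline W_\tau$ plus a term in $\mathcal C$. This term must be the orthogonal projection of $\tilde X(t)$ on $\mathcal C$, which is $\fm'(t)(N(t)-t)$.

By \eqref{B}, we can take $\bar\vartheta=\vartheta(I+\mathsf K+\mathsf K^2+\cdots)$, where
\[
\mathsf K(\tau,\tau')=C\delta\,2^{\ell_\tau-\ell_{\tau'}}\ind_{\{\tau'<\tau,\ J_\tau\cap J_{\tau'}\ne\emptyset\}}.
\]
Each row of $\mathsf K$ has a bounded number of nonzero entries per level, and $\sum_{\ell\le\ell'}\varsigma_\ell2^{\ell-\ell'}\le4\varsigma_{\ell'}$. So if a nonnegative row vector has level sums at most $b\varsigma_\ell$, its product with $\mathsf K$ has level sums at most $C\delta b\varsigma_\ell$. It remains to fix $\delta$ so that $C\delta\le1/2$.
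\end{proof}

\subsection{Fluctuations of the conditional moments}
Let $\Psi(y,v):=y^2/(1+v+|y|)$ and $\hat\lambda_j:=\hVar W_j=\sum_kv_{kj}^2\sigma_k^2$. We measure how atypical the past is by the $\cF_\tau$-measurable variable
\begin{align*}
R_\tau:=2&+\sum_{i,j}(ij)^{-2}\Psi\big(\hCov(A_i,W_j)-\Gamma_{ij},\lambda_j\big)+\sum_jj^{-2}\Psi(\hat\lambda_j-\lambda_j,\lambda_j)\\
&+\sum_{i,e}i^{-2}\Psi\big(\hCov(A_i,M_e)-rB_{ie},h\big)+\sum_e\Psi(\mu_e,h).
\end{align*}

\begin{lemma}\label{lem:R}
If the steps $\tau_1<\dots<\tau_s$ have distinct levels, then $\E_\Q\exp(c\sum_lR_{\tau_l})\le C^s$.
\end{lemma}

\begin{proof}
\emph{(i) Reduction to $\P$.} The sum depends only on the states of the boxes in $\cK$ at no more than $3s$ integer times. Counts over disjoint intervals with integer endpoints are independent under both $\P$ and $\Q$. On an interval of length $n$, the density of $\Q$ with respect to $\P$ for the counts of these boxes is at most
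\[
\max_i\P\big(\mathrm{Poisson}(n-nP)=i\big)\big/\P\big(\mathrm{Poisson}(n)=n\big)\le C,\qquad P:=\sum_{k\in\cK}p_k\le\tfrac13.
\]
So it suffices to prove the bound under $\P$.

The weights in $R_\tau$ have a bounded sum. By convexity, it is enough to bound $\E\exp(c\sum_l\Psi(H_l,v_l))$, where $\Psi(H_l,v_l)$ is one of the terms of $R_{\tau_l}$. By \eqref{B}, $H_l=\sum_k(g_{kl}-\E g_{kl})$, where $g_{kl}$ is $\cF_{\tau_l}$-measurable, depends only on box $k$, and vanishes unless $k\in\cA_{\ell_{\tau_l}}$. By \eqref{mom}, $g_{kl}=O(|v_{kj}|\sigma_k^2)$ for the first two kinds of terms, and $g_{kl}=O(y_k)$ for the last two. Writing $y_{kl}$ for $y_k$ at step $\tau_l$, we have in all cases
\[
|g_{kl}|\le Cy_{kl},\qquad\sum_k\E(g_{kl}^2/y_{kl})\le Cv_l,
\]
with the convention $0/0=0$.

\emph{(ii) Laplace transform.} We claim that, for a small constant $\theta_0$ and all $|\theta_l|\le\theta_0$,
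\begin{equation}\label{lap}
\E\exp\Big(\sum_l\theta_lH_l\Big)\le\exp\Big(C_1\sum_l\theta_l^2v_l\Big).
\end{equation}
Fix $k$ and omit it from the notation. Consider only those $l$ with $k\in\cA_{\ell_{\tau_l}}$. Given $\cF_{\tau_l}$, the expected count of the box in any cell of level $\ell_{\tau_l}$ is at most $C$, and its points are uniform in the cell. Hence
\begin{equation}\label{geom}
\E(y_{l'}\mid\cF_{\tau_l})\le C2^{-(l'-l)},\qquad l'>l.
\end{equation}
Let $w_l=\theta_lg_l$ and $T_l=\sum_{l'\ge l}w_{l'}$, and let $T$ be the full sum. We have
\[
e^{T_l}-1=\sum_{l'\ge l}(e^{w_{l'}}-1)e^{T_{l'+1}}.
\]
By \eqref{geom} and downward induction, $\E(e^{T_{l+1}}\mid\cF_{\tau_l})\le2$ if $\theta_0$ is small. Using the identity twice,
\[
e^T-1-T=\sum_l(e^{w_l}-1-w_l)+\sum_{l<l'}(e^{w_l}-1)(e^{w_{l'}}-1)e^{T_{l'+1}}.
\]
Therefore $\E(e^T-1-T)\le C\sum_{l\le l'}\E|w_lw_{l'}|$. Put $\gamma_l=g_l^2/y_l\ge g_l^2$. For $l<l'$, the Cauchy--Schwarz inequality and \eqref{geom} give
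\[
\E|g_lg_{l'}|\le\big(\E(\gamma_ly_{l'})\,\E\gamma_{l'}\big)^{1/2}\le C2^{-(l'-l)/2}(\E\gamma_l\,\E\gamma_{l'})^{1/2}.
\]
It follows that $\log\E e^{T-\E T}\le C\sum_l\theta_l^2\E\gamma_l$. The boxes are independent, so \eqref{lap} holds.

\emph{(iii) Conclusion.} For all real $y$ and $v\ge0$,
\[
e^{c\Psi(y,v)}\le C\sqrt{1+v}\int_{-\theta_0}^{\theta_0}e^{\theta y-(C_1+1)(1+v)\theta^2}\,d\theta.
\]
To see this for $y\ge0$, keep only the interval of length $\theta_0/(2\sqrt{1+v})$ that starts at $c'y/(1+v+y)$, with $c'$ small; the case $y<0$ is symmetric. Multiply these inequalities over $l$, apply \eqref{lap}, and compute the remaining Gaussian integrals.
\end{proof}

\section{De-Poissonization}\label{sec:dep}

We now couple each $\overline W_\tau$, under $\Q$ and given the past, with a Gaussian vector of covariance $\Gamma_\tau$. We write $\|\cdot\|_q$ for the $L^q$ norm.

\subsection{From a Stein identity to a coupling}
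We use the superposition principle \cite[Theorem 8.2.1]{AGS}. Let $(\rho_\theta)$ be a weakly continuous curve of probability measures on $\R^d$, indexed by a compact interval. Suppose that it solves $\partial_\theta\rho_\theta+\operatorname{div}(\rho_\theta\mathsf v_\theta)=0$ in the sense of distributions, with $\iint|\mathsf v_\theta|^2d\rho_\theta\,d\theta<\infty$. Then there is a random absolutely continuous path with marginals $\rho_\theta$ and velocity field $\mathsf v_\theta$.

\begin{lemma}\label{lem:flow}
Let $\lambda_1\ge\dots\ge\lambda_d>0$, let $\Gamma\ge\frac12\diag(\lambda_i)$ be a covariance matrix, and let $R\ge2$. Let $W$ be a bounded random vector such that, for all $i$ and all smooth $g$ with bounded derivatives,
\begin{equation}\label{stein}
\E W_ig(W)=\E b_ig(W)+\sum_j\E(\Gamma_{ij}+D_{ij})\partial_jg(W)+\sum_{\mathbf j}\E\int\partial_{\mathbf j}g(W+y)\,\kappa_{i\mathbf j}(dy).
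\end{equation}
Here $\mathbf j=(j_1,j_2,j_3)$, the $b_i$ and $D_{ij}$ are random variables, and the $\kappa_{i\mathbf j}$ are random signed measures on $[-1,1]^d$, symmetric in $\mathbf j$. Assume that for all $q\ge R$, with $\Lambda_j:=\lambda_j+q$,
\[
\|b_i\|_q\le C_0i^2q,\qquad\|D_{ij}\|_q\le C_0(ij)^2\sqrt{q\Lambda_j},
\]
and that the total variation of $\kappa_{i\mathbf j}$ is at most $C_0j_3^2\sqrt{\Lambda_{j_2}\Lambda_{j_3}}$ when $j_1\le j_2\le j_3$. Then there is a single coupling of $W$ with $G\sim\mathcal N(0,\Gamma)$ such that
\[
\|W_i-G_i\|_q\le Ci^5q\quad\text{for all $i$ and all $q\ge R$},
\]
where $C$ depends only on $C_0$.
\end{lemma}

\begin{proof}
Let $G=G'+G''$, where $G'$ and $G''$ are independent centered Gaussian vectors and $\Cov(G'')=\frac12\diag(\lambda_i)$. Let $O$ have independent coordinates, $O_i/i^2$ having density $1/(\pi\cosh x)$. Take $G'$, $G''$, $O$ independent of each other and of the variables in \eqref{stein}. For $\theta\in[0,\pi/2]$, set
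\[
W^\theta:=W\cos\theta+G'\sin\theta+\zeta,\qquad\zeta:=G''\sin\theta+O.
\]

The density of $\zeta$ is a product $\mathsf f=\prod_j\mathsf f_j$. From the density of $O$ it inherits the bounds $\mathsf f(z-y)\le C\mathsf f(z)$ for $y\in[-1,1]^d$, and $|\mathsf f_j^{(s)}|\le C\mathsf f_j$ for $s\le3$. Also, $(\mathsf f_j^{(s)}/\mathsf f_j)(\zeta_j)$ is the conditional expectation, given $\zeta_j$, of the corresponding ratio for the Gaussian part. Its $L^q$ norm is thus at most $C(q/(\lambda_j\sin^2\theta))^{s/2}$. Combining the two bounds,
\[
\big\|(\mathsf f_j^{(s)}/\mathsf f_j)(\zeta_j)\big\|_q\le Cn_j^s,\qquad n_j:=\min\Big(1,\frac{\sqrt{q/\Lambda_j}}{\sin\theta}\Big).
\]
By independence of the coordinates, and since a shift in $[-1,1]^d$ changes $\mathsf f$ by a bounded factor,
\begin{equation}\label{score}
\big\|\partial_{\mathbf j}\mathsf f(\zeta-y)/\mathsf f(\zeta)\big\|_q\le Cn_{j_1}n_{j_2}n_{j_3},\qquad y\in[-1,1]^d.
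\end{equation}

Let $F$ be smooth with compact support. Gaussian integration by parts and \eqref{stein} give
\begin{multline*}
\frac d{d\theta}\E F(W^\theta)=-\sin\theta\;\E\Big[\sum_ib_i\partial_iF(W^\theta)+\cos\theta\sum_{i,j}D_{ij}\partial_{ij}F(W^\theta)\\
+\cos^3\theta\sum_{i,\mathbf j}\int\partial_i\partial_{\mathbf j}F(W^\theta+y\cos\theta)\,\kappa_{i\mathbf j}(dy)\Big].
\end{multline*}
In each term, keep on $F$ one derivative \emph{with the largest index}, and move the others, together with the shift, onto the density $\mathsf f$. The right-hand side becomes $\E[\mathsf V_\theta\cdot\nabla F(W^\theta)]$, where $\mathsf V_{\theta,i}$ collects the terms whose largest index is $i$. There are $O(i)$ such terms involving $D$ and $O(i^3)$ involving $\kappa$. Since $\Lambda_j$ is non-increasing, the hypotheses and \eqref{score} yield
\[
\|\mathsf V_{\theta,i}\|_q\le Ci^5\sin\theta\Big(q+\max_j\sqrt{q\Lambda_j}\,n_j+\max_{j_1\le j_2\le j_3}\sqrt{\Lambda_{j_2}\Lambda_{j_3}}\,n_{j_1}n_{j_2}n_{j_3}\Big).
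\]
More precisely, each of the terms is bounded in this way for indices that do not depend on $\theta$, so we may integrate term by term. We have
\[
\sqrt{\Lambda_j}\,n_j\sin\theta\le\sqrt q,\qquad n_{j_1}\le n_{j_2},\qquad\int_0^{\pi/2}n_j^2\,d\theta\le C\sqrt{q/\Lambda_j}.
\]
Hence $\int_0^{\pi/2}\|\mathsf V_{\theta,i}\|_q\,d\theta\le Ci^5q$.

The laws of $W^\theta$ solve the continuity equation with the field $\mathsf v_\theta(x)=\E(\mathsf V_\theta\mid W^\theta=x)$, which does not depend on $q$ and is bounded in $L^2$ uniformly in $\theta$. The superposition principle and Minkowski's inequality give a coupling of the laws of $W+O$ and $G+O$ whose $i$-th coordinates differ by at most $Ci^5q$ in $L^q$. Finally, glue this coupling to the joint laws of $(W,W+O)$ and $(G+O,G)$, and use $\|O_i\|_q\le Ci^2q$.
\end{proof}

\subsection{One step of the exploration}

\begin{proposition}\label{prop:step}
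Fix a step $\tau$ and an atom of $\cF_\tau$ of positive $\Q$-probability. Under $\Q$ conditioned on this atom, $\overline W_\tau$ can be coupled with $G_\tau\sim\mathcal N(0,\Gamma_\tau)$ so that
\[
\E\exp\big(c(\Delta_\tau-CR_\tau)\big)\le2,\qquad\text{where }\Delta_\tau:=\sum_i2^{-i}|\overline W_{\tau,i}-G_{\tau,i}|.
\]
\end{proposition}

\begin{proof}
Under $\Q$ we have $\overline W=W+B\mu$. By Markov's inequality, it suffices to obtain $\|W_i+(B\mu)_i-G_i\|_q\le Ci^5q$ for all $q\ge R=R_\tau$. Below, $q\ge R$, $\Lambda_j=\lambda_j+q$, and $k$ ranges over $\cA_\ell$.

Under $\Q$, at most $2h$ boxes have $m_k\ne0$. For any other box the value $m_k=0$ is compatible with the atom, so $y_k\le2x_k$. Hence $\sum_ky_k\le3h$. By the definition of $R$,
\begin{equation}\label{typ}
\begin{gathered}
|\hCov(A_i,W_j)-\Gamma_{ij}|\le C(ij)^2\sqrt{q\Lambda_j},\qquad\hat\lambda_j\le Cj^2\Lambda_j,\\
|\hCov(A_i,M_e)-rB_{ie}|\le Ci^2\sqrt{q(h+q)},\qquad|\mu|^2\le ChR.
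\end{gathered}
\end{equation}
The last bound also uses $|\mu|\le Ch$, which follows from \eqref{mom} and $\sum_ky_k\le3h$.

\medskip\noindent\emph{(i) A smoother weight.}
The conditional law of $(m_k)$ under $\Q$ is $\hP$ weighted by $\prod_e\P(\mathrm{Poisson}(r)=h-M_e)$. When $M_e\le h$ increases by one, this weight is multiplied by $1+(u-M_e)/r$. Put
\[
\chi(i):=\max\big((u-i)/r,-\tfrac12\big)\in[-\tfrac12,\tfrac12],\qquad i\in\N_0.
\]
Define $\omega_1$ by $\omega_1(i+1)=(1+\chi(i))\omega_1(i)$ and $\max\omega_1=1$. Let $\omega(M):=\prod_e\omega_1(M_e)$, and let $\tQ$ be $\hP$ weighted by $\omega(M)$ and normalized. Up to a constant factor, the true weight is at most $\omega$, with equality when all $M_e\le u+r/2$. We work under $\tQ$ until part (iv).

Apply $\chi$ to vectors coordinatewise, and set
\[
\beta(M):=h^{-1/2}+|\chi(M)|,\qquad\Upsilon:=1-\log\omega(M).
\]
Summing $\log(1+\chi(i))$ shows that $\Upsilon$ is comparable to $1+\sum_e\Psi(M_e-u,h)$. In particular,
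\begin{equation}\label{ups}
h\beta(M)^2+|M|/h+|r\chi(M)-(u\ind-M)|\le C\Upsilon,\qquad|M|\le C(h+\Upsilon).
\end{equation}
By Jensen's inequality and \eqref{typ},
\[
-\log\hE\omega(M)\le\hE\Upsilon\le C\big(1+|\mu|^2/h+\operatorname{tr}\hVar M/h\big)\le CR.
\]
Thus $d\tQ/d\hP\le e^{CR}$ and $\tE e^\Upsilon\le e^{CR}$. For $q\ge R$ it follows that
\begin{equation}\label{transfer}
\|\Upsilon\|_{L^q(\tQ)}\le Cq,\qquad\|\cdot\|_{L^q(\tQ)}\le C\|\cdot\|_{L^q(\hP)}.
\end{equation}

\medskip\noindent\emph{(ii) The Stein identity.}
Let $\tE_k$ be the expectation under $\tQ$ given all $m_{k'}$ with $k'\ne k$. Put $M^k=M-m_k$ and $\beta_k=\beta(M^k)$. Under $\tE_k$, the $\hP$-law of $m_k$ is weighted by $\omega(M^k+m)/\omega(M^k)$. This ratio is a product of $|m|$ factors in $[\frac12,\frac32]$, each of the form $1+\chi(M^k_e)+O(|m|/h)$. So it is at least $2^{-|m|}$, and
\begin{equation}\label{taylor}
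\frac{\omega(M^k+m)}{\omega(M^k)}=1+\chi(M^k)\cdot m+O\big(\beta_k^22^{|m|}\ind_{\{m\ne0\}}\big).
\end{equation}
When $\sigma_k>0$, let
\[
\tilde\pi_k:=\tE_k\xi_k,\qquad\tilde a_k:=\tE_k(a_k\mid\xi_k=1)-\tE_k(a_k\mid\xi_k=0),
\]
and let $\bar a_k$ be the same difference under $\hP$. When $\sigma_k=0$, set $\tilde\pi_k=\pi_k$ and $\tilde a_k=\bar a_k=0$. From \eqref{mom} and \eqref{taylor}, coordinatewise,
\begin{equation}\label{tilt}
\begin{gathered}
\tE_ka_k=\hCov(a_k,m_k)\chi(M^k)+O(y_k\beta_k^2),\qquad\hCov(a_k,m_k)=O(y_k),\\
\bar a_k=O(1),\qquad\tilde a_k=\bar a_k+O(\beta_k),\qquad\tilde\pi_k=\pi_k+O(\sigma_k^2\beta_k).
\end{gathered}
\end{equation}
In particular, $\tilde\pi_k(1-\tilde\pi_k)\le C\sigma_k^2$.

For a smooth $g$, let $g_k(s):=g(W+(s-\xi_k)v_k)$. This function does not depend on $m_k$, and $g(W)=g_k(\xi_k)$. Hence
\[
\tE_k[a_kg(W)]=\tE_ka_k\;\tE_kg(W)+\tilde\pi_k(1-\tilde\pi_k)\,\tilde a_k\,\big(g_k(1)-g_k(0)\big).
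\]
We insert the trapezoidal formula and an elementary identity:
\begin{gather*}
g_k(1)-g_k(0)=\tfrac12\big(g_k'(0)+g_k'(1)\big)-\tfrac12\int_0^1s(1-s)g_k'''(s)\,ds,\\
\tilde\pi_k(1-\tilde\pi_k)\big(g_k'(0)+g_k'(1)\big)=\tE_k\big[|\xi_k-\tilde\pi_k|\,v_k\cdot\nabla g(W)\big].
\end{gather*}
Now sum over $k$, and note that $A=W+B\mu+B(u\ind-M)$. We obtain \eqref{stein} for the vector $W+B\mu$, with
\[
b=\sum_k\tE_ka_k-B(u\ind-M),\qquad\Gamma_{ij}+D_{ij}=\frac12\sum_k\tilde a_{ki}v_{kj}|\xi_k-\tilde\pi_k|.
\]
The measures $\kappa_{i\mathbf j}$ are carried by the points $(s-\xi_k)v_k\in[-1,1]^d$. Their total variation is at most
\[
C\sum_k\sigma_k^2|v_{kj_1}v_{kj_2}v_{kj_3}|\le C(\hat\lambda_{j_2}\hat\lambda_{j_3})^{1/2}\le Cj_2j_3\sqrt{\Lambda_{j_2}\Lambda_{j_3}}.
\]

\medskip\noindent\emph{(iii) Bounds on $b$ and $D$.}
We have $|\chi(M^k)-\chi(M)|\le C\min(1,|m_k|/h)$. With $\sum_ky_k\le3h$, \eqref{tilt} and \eqref{ups}, this gives
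\[
\sum_k\tE_ka_{ki}=\hCov(A_i,M)\chi(M)+O\big(h\beta(M)^2+|M|/h\big),
\]
and then
\[
|b_i|\le C\Upsilon+C\max_e|\hCov(A_i,M_e)-rB_{ie}|\,|\chi(M)|.
\]
By \eqref{ups} and \eqref{transfer}, $\|\beta(M)\|_q\le C\min(1,\sqrt{q/h})$. So \eqref{typ} yields $\|b_i\|_q\le Ci^2q$.

Next, put
\[
T_{ij}:=\frac12\sum_k\bar a_{ki}v_{kj}|\eta_k|,\qquad T'_j:=\sum_k|v_{kj}|(|\eta_k|+\sigma_k^2).
\]
By \eqref{tilt},
\[
|\Gamma_{ij}+D_{ij}-T_{ij}|\le C\beta(M)T_j'+C|M|/h.
\]
Under $\hP$, both $T_{ij}$ and $T_j'$ are sums of independent bounded variables, with total variance $O(\hat\lambda_j)$. Their means are
\[
\hE T_{ij}=\hCov(A_i,W_j),\qquad\hE T_j'=3\sum_k|v_{kj}|\sigma_k^2\le C(h\hat\lambda_j)^{1/2}.
\]
By Bernstein's inequality and \eqref{transfer}, their deviations from these means are $O((q\hat\lambda_j)^{1/2}+q)$ in $L^q(\tQ)$. Since $\beta(M)$ is bounded and $\|\beta(M)\|_q\le C\sqrt{q/h}$, we conclude from \eqref{typ} that $\|D_{ij}\|_q\le C(ij)^2\sqrt{q\Lambda_j}$. Lemma~\ref{lem:flow} now gives the required coupling under $\tQ$.

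\medskip\noindent\emph{(iv) Back to $\Q$.}
On the set where the two weights agree, the conditional law under $\Q$ dominates $\tQ$. Outside this set, $\Upsilon\ge ch$. Hence the two laws of $(m_k)$ can be coupled so that the samples coincide except with probability at most $e^{CR-ch}$. When they differ, the two values of $W_i$ differ by at most the total number of balls in the two samples. By \eqref{ups}, this is at most $C(h+\Upsilon)$, with $\Upsilon$ evaluated on the $\tQ$-sample. The additional error in $L^q$ is at most $Che^{-ch/q}+Cq\le Cq$.
\end{proof}

\subsection{The process $X$}\label{sec:X}

\begin{proof}[Proof of Proposition~\ref{prop:finite}]
Work under $\Q$. At each step, sample $G_\tau$ from its conditional law given $\cF_\tau$ and $\overline W_\tau$ in the coupling of Proposition~\ref{prop:step}, using new independent randomness. The earlier Gaussian vectors are functions of $\cF_\tau$-measurable variables and of independent randomness. So, given $\cF_\tau$ and these vectors, $G_\tau$ has law $\mathcal N(0,\Gamma_\tau)$ and the bound of Proposition~\ref{prop:step} holds. In particular, the $G_\tau$ are independent.

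Set $G(t):=\sum_\tau\bar\phi_\tau(t)G_\tau$. By Lemma~\ref{lem:proj}, this process has covariance \eqref{covG}. The identity of that lemma also holds under $\Q\ll\P$, where $N(t)=t$. Thus
\[
|\tilde X(t)-\fm(t)-G(t)|\le\sum_\tau\bar\vartheta_\tau(t)\Delta_\tau.
\]
For $s$ steps of distinct levels, successive conditioning gives $\E\exp(c\sum_l(\Delta_{\tau_l}-CR_{\tau_l}))\le2^s$. By Lemma~\ref{lem:R} and the Cauchy--Schwarz inequality, $\E\exp(c\sum_l\Delta_{\tau_l})\le C^s$ for a smaller $c$.

Let $C_2$ be the constant of Lemma~\ref{lem:proj}. Independently at each level, select the step $\tau$ with probability $\bar\vartheta_\tau(t)/C_2$, and no step with the remaining probability. Jensen's inequality for this auxiliary selection gives
\[
\E\exp\Big(\frac c{C_2}\sum_\tau\bar\vartheta_\tau(t)\Delta_\tau\Big)\le\prod_\ell(1+C\varsigma_\ell)\le(2t)^C.\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:gen}]
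Choose $K_0$ with $\sum_{k>K_0}p_k\le\delta$. Apply Proposition~\ref{prop:finite} with $\cK=\{K_0+1,\dots,K_0+L\}$, and let $L\to\infty$. At fixed times, the statistics, their means and the covariances converge to those of the boxes $k>K_0$. The joint laws of $(Y_i)$ and $G$ are tight in the product topology. By Fatou's lemma, any limit point is a coupling for which \eqref{finite} holds for the boxes $k>K_0$ and all $t\in\N$.

The first $K_0$ boxes contribute $O(K_0)$ to $X-\fm$. Their contribution to $\tilde X(t)-\fm'(t)N(t)$ has variance $O(K_0)$, because $\fm'(t)(N(t)-t)$ is an orthogonal projection. Adjoin the corresponding Gaussian process, with the correct joint law with the one already constructed. By the Cauchy--Schwarz inequality,
\[
\E\exp\big(c|X(t)-\fm(t)-G(t)|\big)\le e^{C(1+K_0)}t^C,\qquad t\in\N.
\]
By Jensen's inequality, this implies $|\E X(t)-\fm(t)|\le C(1+K_0+\log t)$, so we may center by $\E X(t)$. Summing over $t\le n$ gives the stated bound. The almost sure statement follows from the Borel--Cantelli lemma.
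\end{proof}

\subsection{The trivariate processes}

\begin{proof}[Proof of Theorem~\ref{thm:rand}]
We treat $Z^\eps$. The proof for $U^\eps$ is identical, with $1-e^{-p_kt}$ replaced by $(1-e^{-2p_kt})/2$. The bound $|(1-y)^n-e^{-ny}|\le2y$, valid for $0\le y\le2$, shows that $Z_2^\eps(n)$ is within an absolute constant of
\[
\fm_\eps(n):=\sum_k\eps_k(1-e^{-p_kn}).
\]

\emph{First component.} For a finite set $\cK$, apply Proposition~\ref{prop:finite} to each of the finitely many sign patterns. Add $\fm_\eps'(t)\B(t)$ to the Gaussian process, where $\B$ is an independent Brownian motion and all sums are restricted to $\cK$. By \eqref{covG}, the resulting process has, given $\eps$, the covariance of the Poissonized process. This is the covariance of $\sZ_1$ in \eqref{cov}, with $V$ restricted to $\cK$. It does not depend on $\eps$, so the process is independent of $\eps$.

The variable $\fm_\eps'(t)=\sum_k\eps_kp_ke^{-p_kt}$ is sub-Gaussian with variance proxy $\sum_kp_k^2e^{-2p_kt}\le1/t$. Hence $\E\exp(c|\fm_\eps'(t)\B(t)|)\le2$, and \eqref{finite} is preserved up to the constants. Now pass to the limit and restore the first $K_0$ boxes as in the preceding proof, keeping $\eps$ in the joint law. We obtain $\sZ_1$, independent of $\eps$, with $\limsup_n|Z_1^\eps(n)-\sZ_1(n)|/\log n\le C$ almost surely.

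\emph{Second component.} By \cite{KMT}, $\eps$ can be coupled with i.i.d.\ standard normal variables $g_k$ so that, almost surely, $|\sum_{k\le K}(\eps_k-g_k)|\le C\log K$ for all large $K$. Sample $(g_k)$ from $\eps$ and new randomness, so that it is independent of $\sZ_1$. Set $\sZ_2(t):=\sum_kg_k(1-e^{-p_kt})$. The coefficients $1-e^{-p_kn}$ are non-increasing in $k$, and at most $\min(1,n/k)$. Summation by parts gives, almost surely,
\[
|\fm_\eps(n)-\sZ_2(n)|\le O(1)+C\sum_k\frac{\min(1,n/k)}k\le O(1)+C\log n,
\]
where $O(1)$ is random but does not depend on $n$. Adding the two components completes the proof.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:zipf}]
Let $\mathcal W_1$ and $\mathcal W_2$ be independent Gaussian white noises on $(0,\infty)^2$ and $(0,\infty)$. For a function $p=p(z)>0$, consider
\[
\int_0^\infty\!\!\int_0^t\sqrt p\,e^{-p(t-s/2)}\,\mathcal W_1(dz,ds)\quad\text{and}\quad\int_0^\infty(1-e^{-pt})\,\mathcal W_2(dz).
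\]
They have the covariances of $\sZ_1$ and $\sZ_2$, with $V(t)=\int_0^\infty(1-e^{-p(z)t})dz$. For $\sU_1$ and $\sU_2$, use the kernels $\sqrt p\,e^{-2p(t-s)}$ and $(1-e^{-2pt})/2$. The choice $p(z)=p_{\lceil z\rceil}$ gives the original $V$, while $p(z)=(a/z)^{1/\alpha}$ gives $a\Gamma(1-\alpha)t^\alpha$.

For fixed $z$, each kernel has norm at most $1$, in $L^2(ds)$ or in $\R$. Its derivative with respect to $\log p$ has squared norm at most $C\min(1,pt)$. For $z\in(k-1,k]$ with $k\ge2$, the two values of $\log p(z)$ differ by $O(k^{-1/2})$. The difference between the two versions at time $n\ge2$ therefore has variance at most
\[
C+C\sum_kk^{-1}\min(1,np_k)\le C\log n.
\]
By the Borel--Cantelli lemma, the difference is almost surely $O(\log n)$. Combine this coupling with that of Theorem~\ref{thm:rand}.
\end{proof}

\section{Optimality of the rate}\label{sec:opt}

\begin{proof}[Proof of Theorem~\ref{thm:opt}]
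We exhibit short time windows on which $\mathcal X$ moves more than $\mathcal G$ can. By \eqref{RV}, the sequence $(p_k)$ is regularly varying with index $-1/\alpha$, and $\nu(1/p_k)\sim k$. Moreover $V(t)\sim\Gamma(1-\alpha)\nu(t)$; see \cite{Kar,GHP}.

Fix a small $\gamma>0$. The constants below do not depend on $\gamma$ or $\eps$, and $n$ is large. Set $s:=\lceil\gamma^{1/4}\log n\rceil$, and
\[
w:=\lfloor1/p_{\lceil\gamma\log n\rceil}\rfloor\ \text{ for }U,\qquad w:=\lfloor\gamma n\log n/\nu(n)\rfloor\ \text{ for }Z.
\]
The interval $(n,2n]$ contains at least $n^{\alpha/2}$ disjoint windows of $w$ consecutive balls.

\medskip\noindent\emph{(i) Gaussian increments.}
The increment of $\mathcal G$ over a window has variance at most $CV(w)$ in the case of $U$, and at most $CwV(n)/n$ in the case of $Z$. For the process of Theorem~\ref{thm:gen}, this holds because its increments have smaller variance than those of $\tilde X$. Both bounds are at most $C\gamma\log n$. They also bound the increments of $U_2^\eps$ and $Z_2^\eps$. With probability tending to one, all increments of $\mathcal G$ over the windows are thus at most $C\sqrt\gamma\log n$ in absolute value.

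\medskip\noindent\emph{(ii) Increments of the urn scheme.}
Fix $\eps$ and condition on the past at the beginning of a window. Call a box \emph{effective} if a ball placed in it would change the process. All boxes are effective for $U^\eps$, and the empty ones are effective for $Z^\eps$. We choose a set $\mathcal B$ of $b\ge2s$ effective boxes that would all move the process in the same direction, with frequencies in $[p_*,Cp_*]$.

For $U^\eps$, take $b=2s$ boxes among those with $4s<k\le8s$, and $p_*=p_{8s}$.

For $Z^\eps$, call the past \emph{good} if the empty boxes have total mass at most $C\nu(n)/n$, and at least $c\nu(n)$ of the boxes with $\nu(n)<k\le2\nu(n)$ are empty. The indicators of emptiness are negatively correlated. Chebyshev's inequality at times $n$ and $2n$, together with monotonicity, shows that with probability tending to one the past is good at every window. For a good past, take $b=\lfloor c\nu(n)/2\rfloor$ of the latter boxes, and $p_*=p_{2\nu(n)}$.

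In both cases,
\[
bp_*\to0,\qquad c\gamma^{1/\alpha}\le wbp_*/s\le C,\qquad\sum_{k\text{ effective}}\min(1,2wp_k)\le C\gamma\log n.
\]
The probability that exactly $s$ balls of the window fall in $\mathcal B$, all in different boxes, is at least
\[
\binom ws\Big(\frac{bp_*}2\Big)^s(1-Cbp_*)^w\ge(c\gamma^{1/\alpha})^s.
\]
Given this event, the expected number of other effective boxes that are hit is at most $C\gamma\log n\le s/4$. So the process moves by at least $s/2$ over the window with conditional probability at least $\frac12(c\gamma^{1/\alpha})^s$. This exceeds $n^{-\alpha/4}$ when $\gamma$ is small. As there are at least $n^{\alpha/2}$ windows, such a move occurs in one of them with probability tending to one.

\medskip\noindent\emph{(iii) Conclusion.}
Take $\gamma$ so small that $C\sqrt\gamma$ is much less than $\gamma^{1/4}$. Parts (i) and (ii) concern only the marginal laws. Hence, under any coupling,
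\[
\P\Big(\max_{n\le t\le2n}|\mathcal X(t)-\mathcal G(t)|\ge s/8\Big)\to1.
\]
These events therefore occur infinitely often almost surely, which proves the theorem with $c=\gamma^{1/4}/8$.
\end{proof}

\end{document}
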